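# Quillen cohomology of (∞,n)-categories and a counterexample to the strictification conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $0\le n\le\omega$, we identify the parametrized spectra over an $(\infty,n)$-category with the diagrams of spectra on an explicit localization of its barycentric subdivision. The cotangent complex corresponds to the constant sphere spectrum. Descriptions of this kind were known for $n\le2$. Using a coefficient system that comes from iterated cospans of finite sets, we then disprove, for every $n\ge2$, the conjecture of Henry and Loubaton that strictification of $(\infty,n)$-categories is conservative.

## 1. Introduction

Throughout, "category" means $(\infty,1)$-category, and $\mathrm{Cat}_n$ is the category of $(\infty,n)$-categories. We write $\mathrm{Cat}_\omega$ for the limit of the $\mathrm{Cat}_n$ along the core functors.

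By Whitehead's theorem, the fundamental groupoid and homology with local coefficients together detect equivalences of spaces. Two analogues of homology have been proposed for $(\infty,n)$-categories.

**Quillen cohomology.** For $X\in\mathrm{Cat}_n$, let $T_X=\mathrm{Sp}((\mathrm{Cat}_n)_{/X})$ be the category of parametrized spectra, and let $L_X=\Sigma^\infty_+(\mathrm{id}_X)$ be the cotangent complex. For $E\in T_X$ and $Y\to X$, put
$$E(Y)=\mathrm{map}(\Sigma^\infty_+Y,E),\qquad H^q(X;E)=\pi_{-q}E(X).$$

Lurie proposed an obstruction theory of this kind in his work on the cobordism hypothesis [Lu, §3.5]. Harpaz, Nuiten and Prasma constructed the required $k$-invariants for all finite $n$ [HNP3]. To compute with them, one must identify $T_X$ and $L_X$. The same authors did so for $n=1$ using the twisted arrow category [HNP1], and for $n=2$ using a twisted 2-cell category [HNP2]. I know of no such description for any $n\ge3$.

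**Strictification.** Henry and Loubaton constructed a left Quillen functor from $n$-complicial sets to $n$-marked strict $\omega$-categories, left adjoint to the Street nerve. Write $\mathrm{St}_n$ for its derived functor. Following an earlier conjecture of Henry, they conjectured that $\mathrm{St}_n$ reflects equivalences for every $n$ [HL, Conjecture 1.1]. For $n=0$ this is essentially Whitehead's theorem. Strong proved the case $n=1$ for the variant with strict inverses [Str]. The cases $n\ge2$ were open.

### Results

Let $NX$ be the Street nerve of $X$. It is the simplicial space whose $m$-simplices are the functors from the $m$-th oriental to $X$. A simplex of positive dimension is *thin* if its top cell is invertible. For $m\ge1$, an $m$-simplex is *$k$-admissible* if all its faces containing $\{k-1,k,k+1\}\cap[m]$ are thin.

**Definition.** The category $\mathrm{Tw}\,X$ is the localization of the category of simplices $\Delta_{/NX}$ at the *admissible faces*, that is, the maps $d_k\sigma\to\sigma$ with $\sigma$ $k$-admissible.

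**Theorem A.** *Let $0\le n\le\omega$ and $X\in\mathrm{Cat}_n$. There is an equivalence, natural in $X$,*
$$\mathrm{Fun}(\mathrm{Tw}\,X,\mathrm{Sp})\simeq T_X,\qquad F\mapsto E_F .$$
*It sends the constant diagram $\mathbb S$ to $L_X$, and $E_F(Y)\simeq\lim_{\mathrm{Tw}\,Y}F$ for every $Y\to X$.*

*Let $K$ be any stratified simplicial set presenting $X$, fibrant or not, and let $A\colon\mathrm{Tw}\,X\to\mathrm{Ab}$. Then $H^*(X;A):=H^*(X;E_{HA})$ is the cohomology of the complex*
$$C^m=\prod_{\sigma\in K_m}A(\sigma),\qquad (\delta c)(\sigma)=\sum_i(-1)^i\,(d_i\sigma\to\sigma)_*\,c(d_i\sigma).\tag{1}$$

In particular, $T_X$ does not depend on the ambient $n$.

**Theorem B.** *The Henry–Loubaton conjecture is false for every $2\le n\le\omega$. More precisely, for each $r\ge2$ there is a functor $f\colon X\to Y$ of finitely presented $(\infty,2)$-categories such that:*

1. *$\mathrm{St}_n(f)$ is an equivalence for all $2\le n\le\omega$;*
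2. *$f$ induces an equivalence of homotopy $(r+1,2)$-categories;*
3. *$H^{r+2}(Y,X;A)\cong\mathbb F_3$ for some $A\colon \mathrm{Tw}\,Y\to\mathrm{Ab}$, so $f$ is not an equivalence.*

Section 6 gives a Whitehead theorem that holds for all finite $n$, and a symmetric monoidal version of Theorem A.

### Method

The starting point is the construction of $\mathrm{Span}_\omega(\mathcal C)$ by Gödicke, Ho and Stern [GHS]. Its $m$-simplices are the $\mathcal C$-valued diagrams on the barycentric subdivision of $\Delta^m$, and thinness says that two cubes are limit cubes. They show that on an inner admissible simplex this forces two properties [GHS, §3.2]:

- a *face condition*: the value on the simplex agrees with the value on its $k$-th face;
- a *horn condition*: the value on the simplex is the limit over the $k$-th horn.

We separate these conditions. Parametrized spectra are exactly the diagrams satisfying the horn condition (§3). For diagrams of spectra, a duality on the subdivision exchanges the horn condition with the face condition (§4). The face condition for spans then supplies the coefficient system in Theorem B (§5).

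## 2. Marked simplicial spaces

A *stratified set* is a simplicial set with a collection of thin simplices of positive dimension that includes the degenerate ones. We use the following stratified sets:

- $\Delta^m$, in which only degenerate simplices are thin;
- $\Delta^m_t$, in which the top simplex is also thin;
- $\Delta^m_k$, whose nondegenerate thin faces are those containing $\{k-1,k,k+1\}\cap[m]$, and its horn $\Lambda^m_k$.

An inclusion is *entire* if it is bijective on simplices. We use three known facts.

**(C1)** [Ve, OR, Lo] The category $\mathrm{Cat}_n$ is presented by a combinatorial model structure on stratified sets whose cofibrations are the monomorphisms. Fibrant objects, and fibrations between them, are detected by lifting against a set $J_n$ of trivial cofibrations. This set consists of the maps $\Lambda^m_k\to\Delta^m_k$ for $m\ge1$ and $0\le k\le m$, together with certain entire inclusions. We write $|K|$ for the object presented by $K$.

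**(C2)** [OR; see GHS, Proposition 2.3.3] Let $t\Delta$ be the full subcategory of stratified sets on the $\Delta^m$ and $\Delta^m_t$. The nerve $N^+\colon\mathrm{Cat}_n\to\mathcal P(t\Delta)$ is fully faithful. Its left adjoint sends a stratified set $K$, viewed as a presheaf, to $|K|$.

**(C3)** [Ma; GH, the boundary and top cell decompositions] In $\mathrm{Cat}_\omega$, the object $|\Delta^m|$ is the $m$-th oriental. The map $|\partial\Delta^m|\to|\Delta^m|$ is a pushout of the boundary inclusion $\partial D_m\to D_m$ of the $m$-globe.

Restriction $Z\mapsto Z^\circ$ from $\mathcal P(t\Delta)$ to simplicial spaces has a right adjoint $S\mapsto S^\sharp$, with $S^\sharp(\Delta^m_t)=S_m$. Call $Z$ a *marked simplicial space* if $Z\to(Z^\circ)^\sharp$ is a monomorphism. Such a $Z$ is a simplicial space with a collection of thin components containing the degenerate simplices. By adjunction, for every presheaf $Z'$,
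$$\mathrm{Map}(Z',Z)\subset\mathrm{Map}(Z'^\circ,Z^\circ)\tag{2}$$
is the union of the components that preserve thinness.

The nerve $N^+X$ is a marked simplicial space, because $\Delta^m_t\sqcup_{\Delta^m}\Delta^m_t=\Delta^m_t$ is a homotopy pushout of stratified sets. Its underlying simplicial space is $NX$.

**Lemma 2.1.** *A marked simplicial space $Z$ lies in the image of $N^+$ if and only if $h=\mathrm{Map}(-,Z)$ inverts every map in $J_n$.*

*Proof.* Necessity follows from (C2). For sufficiency, regard $h$ as a functor on stratified sets. It sends coproducts, pushouts along monomorphisms, and transfinite composites of monomorphisms to limits. Indeed, this is true for underlying simplicial sets, and a simplex of a colimit is thin exactly when it is the image of a thin simplex, so (2) applies. Hence $h$ inverts relative $J_n$-cell complexes and their retracts.

Let $K\to L$ be a trivial cofibration. Choose a relative $J_n$-cell complex $L\to L'$ with $L'$ fibrant. Factor $K\to L'$ as a relative $J_n$-cell complex $K\to K'$ followed by a map with the right lifting property against $J_n$. The second map is a fibration by (C1), so $K\to L'$ is a retract of $K\to K'$. Thus $h$ inverts $K\to L'$, and therefore $K\to L$.

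By Ken Brown's lemma, $h$ inverts all weak equivalences. It descends to a presheaf on $\mathrm{Cat}_n$ that sends coproducts and pushouts to limits. This presheaf is therefore represented by some $Y$. Restricting to $t\Delta$ gives $Z\simeq N^+Y$. ∎

## 3. Parametrized spectra and horns

Let $S$ be a simplicial space. A functor $E$ from $(\Delta_{/S})^{op}$ to spaces or spectra extends uniquely to simplicial spaces over $S$ so as to send colimits to limits. We also write $E$ for this extension.

When $S=NX$, we say that $E$ satisfies the *horn condition* if
$$E(\Delta^m)\to E(\Lambda^m_k)$$
is an equivalence for every $k$-admissible simplex $\Delta^m\to NX$.

**Proposition 3.1.** *Naturally in $X$, the category $T_X$ is equivalent to the category of functors $E\colon(\Delta_{/NX})^{op}\to\mathrm{Sp}$ satisfying the horn condition. The spectrum of sections over $Y\to X$ is $E(NY)$. The spectrum of sections over $|K|\to X$ is $E(K^\circ)$.*

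*Proof.* Call $V\to X$ *conservative* if a simplex of $NV$ is thin whenever its image in $NX$ is thin. Let $\mathrm{Cons}_X\subset(\mathrm{Cat}_n)_{/X}$ be the full subcategory of such objects. For $V\in\mathrm{Cons}_X$ and any $Z'\to N^+X$, (2) gives
$$\mathrm{Map}_{/N^+X}(Z',N^+V)\simeq\mathrm{Map}_{/NX}(Z'^\circ,NV).\tag{3}$$
By (C2), $N$ therefore embeds $\mathrm{Cons}_X$ fully faithfully into $\mathcal P(\Delta)_{/NX}\simeq\mathcal P(\Delta_{/NX})$.

To find the image, take $S\to NX$. Let $Z$ be $S$ with a simplex marked thin exactly when its image is thin. For $K\to L$ in $J_n$, the map $\mathrm{Map}(L,Z)\to\mathrm{Map}(K,Z)$ lies over the equivalence $\mathrm{Map}(L,N^+X)\to\mathrm{Map}(K,N^+X)$. On the fibers over a given map $L\to N^+X$, it is
$$\mathrm{Map}_{/NX}(L^\circ,S)\to\mathrm{Map}_{/NX}(K^\circ,S).$$
If $K\to L$ is entire, this is the identity. If it is a horn inclusion, this is the map in the horn condition. By Lemma 2.1, $\mathrm{Cons}_X$ is the category of presheaves of spaces satisfying the horn condition.

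Since $N^+$ preserves limits, $\mathrm{Cons}_X$ is closed under limits in $(\mathrm{Cat}_n)_{/X}$. It also contains the loop object $X\times_VX$ of every pointed object $X\to V\to X$. Indeed, a simplex of this pullback is thin exactly when both projections are thin, and both projections agree with the structure map to $X$.

Every term of a spectrum object is a loop object. Hence $T_X=\mathrm{Sp}(\mathrm{Cons}_X)$, which is the stated category. The formulas for sections follow from (3), with $Z'=N^+Y$ and $Z'=K$. Naturality holds because $N$ preserves pullbacks. ∎

**Lemma 3.2.** *A functor $E$ satisfying the horn condition inverts the degeneracy maps $s_k\sigma\to\sigma$.*

*Proof.* Let $\tau=s_k\sigma\colon\Delta^{m+1}\to NX$. The faces of $\Delta^{m+1}$ outside its $(k+1)$-st facet come in pairs $U\subset U\cup\{k\}$, where $k+1\in U$ and $k\notin U$. Attach these pairs to that facet in order of increasing $|U|$.

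Each step fills the horn of $U\cup\{k\}$ at the vertex $k$. The restriction of $\tau$ to $U\cup\{k\}$ is admissible at this vertex, since every face of $\tau$ containing $k$ and $k+1$ is degenerate. So $E(\tau)\to E(d_{k+1}\tau)=E(\sigma)$ is an equivalence. Its section $E(\sigma)\to E(\tau)$ is then an equivalence too. ∎

## 4. Duality on the barycentric subdivision

For a simplicial space $S$, let $\mathrm{Sd}\,S$ be the localization of $\Delta_{/S}$ at the degeneracy maps. We record three properties.

First, $S\mapsto\Delta_{/S}$ preserves colimits, because its nerve in degree $p$ is $\coprod_{[m_0]\to\dots\to[m_p]}S_{m_p}$. Every simplex of a colimit lifts to one of its terms, so $\mathrm{Sd}$ also preserves colimits.

Second, $\mathrm{Sd}\,\Delta^m$ is the poset $P_m$ of nonempty subsets of $[m]$. Indeed, taking images is a reflection $\Delta_{/[m]}\to P_m$ whose units are degeneracies. In the same way, $\mathrm{Sd}$ of an ordered simplicial complex is its poset of faces. (The subdivision in [GHS] is the opposite category.)

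Third, $s_k\sigma$ is $k$-admissible, and $\sigma=d_ks_k\sigma\to s_k\sigma\to\sigma$ is the identity. So $\mathrm{Tw}\,X$ is a localization of $\mathrm{Sd}\,NX$.

We will also use that restriction along a localization does not change limits.

For $F\colon\mathrm{Sd}\,S\to\mathrm{Sp}$ and $K\to S$, put
$$\Gamma F(K)=\lim_{\mathrm{Sd}\,K}F .$$
This sends colimits in $K$ to limits, so it is the extension of a functor on $(\Delta_{/S})^{op}$. That functor inverts degeneracies. Indeed, for a surjection $[l]\to[m]$, the image map $P_l\to P_m$ is left adjoint to the preimage map, so restriction along it preserves limits.

The next statement is a form of the duality between cellular sheaves and cosheaves; compare [Cu].

**Proposition 4.1.** *For every simplicial space $S$, the functor*
$$\Gamma\colon\mathrm{Fun}(\mathrm{Sd}\,S,\mathrm{Sp})\to\mathrm{Fun}((\mathrm{Sd}\,S)^{op},\mathrm{Sp})$$
*is an equivalence.*

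*Proof.* The functor $\Gamma$ commutes with restriction in $S$, and both sides send colimits in $S$ to limits. So we may assume $S=\Delta^m$.

The operation $(A\to B)\mapsto(A\leftarrow\mathrm{fib}(A\to B))$ is an equivalence $\mathrm{Fun}([1],\mathrm{Sp})\simeq\mathrm{Fun}([1]^{op},\mathrm{Sp})$. Apply it in each coordinate of the cube of all subsets of $[m]$. We obtain an equivalence $G\mapsto G^\vee$ from covariant to contravariant cubes, where $G^\vee(U)$ is the total fiber
$$G^\vee(U)=\mathrm{fib}\Big(G(\varnothing)\to\lim_{\varnothing\ne V\subset U}G(V)\Big).$$

This equivalence preserves the value at $\varnothing$. It therefore restricts to the cubes vanishing at $\varnothing$, which are the same as diagrams on $P_m$ and on $P_m^{op}$ respectively. On these cubes it is $\Omega\Gamma$. ∎

**Lemma 4.2.** *Naturally in $\sigma\in S_m$, and with $m\ge1$ in the second formula,*
$$\mathrm{fib}\big(\Gamma F(\Delta^m)\to\Gamma F(\partial\Delta^m)\big)\simeq\Omega^mF(\sigma),\tag{4}$$
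$$\mathrm{fib}\big(\Gamma F(\Delta^m)\to\Gamma F(\Lambda^m_k)\big)\simeq\Omega^{m-1}\mathrm{fib}\big(F(d_k\sigma)\to F(\sigma)\big).\tag{5}$$

*Proof.* The faces of a subcomplex $K\subset\Delta^m$ form a downward closed subset of $P_m$. Right Kan extension from this subset is extension by zero. So the fiber of $\Gamma F(\Delta^m)\to\Gamma F(K)$ is $\lim_{P_m}G$, where $G$ vanishes on the faces of $K$ and agrees with $F$ elsewhere. Setting $G(\varnothing)=0$, this limit is the suspension of the total fiber of the $(m+1)$-cube $G$.

If $K=\partial\Delta^m$, then $G$ is concentrated at its terminal vertex, and its total fiber is $\Omega^{m+1}F(\sigma)$. This gives (4).

If $K=\Lambda^m_k$, take fibers in the direction $k$ first. The result is an $m$-cube concentrated at its terminal vertex, with value $\mathrm{fib}(F(d_k\sigma)\to F(\sigma))$. This gives (5). ∎

**Proof of Theorem A.** By Proposition 3.1 and Lemma 3.2, $T_X$ is the category of functors $(\mathrm{Sd}\,NX)^{op}\to\mathrm{Sp}$ satisfying the horn condition. By (5), $\Gamma F$ satisfies the horn condition exactly when $F$ inverts all admissible faces. So Proposition 4.1 restricts to a natural equivalence $\mathrm{Fun}(\mathrm{Tw}\,X,\mathrm{Sp})\simeq T_X$.

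For $Y\to X$ we have $E_F(Y)=\Gamma F(NY)=\lim_{\mathrm{Tw}\,Y}F$. Taking $Y=X$ shows that $L_X$ and $\mathbb S$ corepresent the same functor.

Finally, if $|K|\simeq X$, then
$$E_F(X)=\Gamma F(K^\circ)=\lim_{\Delta_{/K}}F=\mathrm{Tot}\Big([m]\mapsto\prod_{\sigma\in K_m}F(\sigma)\Big).$$
For $F=HA$, this gives the complex (1). ∎

**Low dimensions.** Suppose $X\in\mathrm{Cat}_1$, so that all inner faces are admissible. Inverting inner faces turns $P_m$ into the poset of intervals of $[m]$. Taking the colimit over the simplices of $X$ gives the edgewise subdivision of $NX$, which is the usual twisted arrow category. Outer admissible faces are already invertible there. So $\mathrm{Tw}\,X$ is the twisted arrow category, and for an ordinary category (1) is the Baues–Wirsching complex [BW].

For $n=2$, Theorem A and [HNP2] show that $\mathrm{Tw}\,X$ and the twisted 2-cell category have equivalent categories of diagrams of spectra. We do not claim an equivalence of the indexing categories themselves. The normalization in [HNP1, HNP2] differs from ours by a shift by $n$.

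## 5. Strictification is not conservative

The example combines two classical facts. The first is that strictness forces the Eckmann–Hilton braiding to be trivial, as in Simpson's work on strict 3-groupoids [Si]. The second is that an inclusion $S^1\to B$ can have contractible quotient without being an equivalence [Ha, Example 4.35].

### 5.1 Coefficient systems from spans

Let $\mathcal C$ have finite limits. We use the following results of [GHS, Theorem 3.1.4, Proposition 4.1.4, Corollary 4.1.8].

There is an object $\mathrm{Span}_\omega(\mathcal C)\in\mathrm{Cat}_\omega$ with
$$N_m\mathrm{Span}_\omega(\mathcal C)\simeq\mathrm{Map}(P_m^{op},\mathcal C),$$
naturally in $[m]$ and $\mathcal C$. A simplex is thin exactly when two cubes are limit cubes: the cube obtained by deleting sets of even vertices, and the cube obtained by deleting sets of odd vertices. The functor $\mathrm{Span}_\omega$ preserves products.

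**Lemma 5.1.** *The assignment $\sigma\mapsto\sigma([m])$ defines a functor $\mathrm{Tw}\,\mathrm{Span}_\omega(\mathcal C)\to\mathcal C^{op}$.*

*Proof.* Since $\mathrm{Sd}$ preserves colimits, the simplices $P_m\to\mathcal C^{op}$ assemble to a functor on $\mathrm{Sd}\,N\mathrm{Span}_\omega(\mathcal C)$. We show that it inverts admissible faces. The argument is that of [GHS, Lemma 3.2.4], and it also covers outer faces.

Let $\sigma$ be $k$-admissible, and let $U\subset[m]\setminus\{k\}$ contain $\{k-1,k+1\}\cap[m]$. We show by induction on $|U|$ that $\sigma(U\cup\{k\})\to\sigma(U)$ is invertible.

The face $U\cup\{k\}$ is thin. Of its two limit cubes, take the one that deletes $k$. This cube never deletes $k\pm1$. By induction, all its other edges in the direction $k$ are invertible. Since it is a limit cube, the remaining edge is invertible too. Now take $U=[m]\setminus\{k\}$. ∎

For the rest of this section, let
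$$X=|\Delta^2/\partial\Delta^2|\simeq D_2/\partial D_2 .$$
For a pointed higher category $Z$, put $M(Z)=\mathrm{Map}_*(X,Z)$. This is the space of 2-simplices with trivial boundary. It is also the space of 2-cells from the identity of the base point to itself, so it is naturally an $E_2$-monoid.

Let $a\in M(X)$ be the identity map. Let
$$t\colon S^1\to M(X)$$
be the braiding of $a$ with itself, a loop based at $a\cdot a$.

**Lemma 5.2.** *There is a functor $A\colon\mathrm{Tw}\,X\to\mathrm{Ab}$ whose restriction along $S^1\xrightarrow{t}M(X)\to N_2X\to\mathrm{Tw}\,X$ is the local system $\mathbb F_3$ with monodromy $-1$.*

*Proof.* Point $\mathrm{Span}_\omega(\mathcal C)$ at the terminal object. Evaluation at the barycenter identifies $M(\mathrm{Span}_\omega\mathcal C)$ with the core $\mathcal C^\simeq$, naturally in $\mathcal C$.

The functor $M\circ\mathrm{Span}_\omega$ preserves products. It therefore takes the commutative monoid $(\mathcal C,\times)$ to a commutative monoid in $E_2$-monoids. By the Eckmann–Hilton argument, the $E_2$-structure on $\mathcal C^\simeq$ is the one underlying the cartesian product.

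Take $\mathcal C=\mathrm{Fin}^{op}$. A one-element set defines a pointed functor $X\to\mathrm{Span}_\omega(\mathrm{Fin}^{op})$. By Lemma 5.1 this gives a functor $\nu\colon\mathrm{Tw}\,X\to\mathrm{Fin}$. Its restriction to $M(X)$ is an $E_2$-map to $(\mathrm{Fin}^\simeq,\sqcup)$ that sends $a$ to a point. So it sends $t$ to the transposition of a two-element set. Now put
$$A(\sigma)={\textstyle\bigwedge^2}\,\mathbb F_3[\nu(\sigma)].\qquad∎$$

### 5.2 Proof of Theorem B

Fix $r\ge2$, and write $\pi_r(S^1\vee S^r)=\mathbb Z[u^{\pm1}]$, where $u$ generates $\pi_1$. Put
$$B=(S^1\vee S^r)\cup_{2-u}e^{r+1}.$$
The quotient $B/S^1$ is a sphere with a cell attached by a map of degree $1$, so it is contractible. Also, $B$ retracts onto $S^1$.

Let $\Phi(W)=W_+\wedge X$ be the left adjoint of $M$, from spaces to pointed higher categories. The loop $t$ is adjoint to a map $\Phi(S^1)\to X$. Define
$$f\colon X\longrightarrow Y=X\sqcup_{\Phi(S^1)}\Phi(B).$$
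Both $X$ and $Y$ are built from globes of dimension at most $2$ by finitely many finite colimits. The inclusions $\mathrm{Cat}_2\subset\mathrm{Cat}_n$ preserve colimits, so the construction does not depend on $n\ge2$.

*Proof of (1).* Write $\mathrm{St}=\mathrm{St}_n$, and let $U$ be its right adjoint, the derived Street nerve.

The stratified set $\Delta^2/\partial\Delta^2$ is cofibrant. So $\mathrm{St}\,X$ is the free strict $\omega$-category on one object and one 2-cell, with only identities marked. Its 2-cells form the monoid $\mathbb N$, and all its higher cells are identities. It has no nonidentity invertible cells, so it is fibrant, and $M(U\,\mathrm{St}\,X)$ is the discrete space $\mathbb N$.

The image of the loop $t$ in $M(U\,\mathrm{St}\,X)$ is therefore constant. By adjunction, $\mathrm{St}\,\Phi(S^1)\to\mathrm{St}\,X$ factors through the map $\mathrm{St}\,\Phi(S^1)\to\mathrm{St}\,\Phi(*)$. Since $\mathrm{St}$ and $\Phi$ preserve pushouts,
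$$\mathrm{St}\,Y\simeq\mathrm{St}\,X\sqcup_{\mathrm{St}\,\Phi(*)}\mathrm{St}\,\Phi(B/S^1)$$
under $\mathrm{St}\,X$. As $*\to B/S^1$ is an equivalence, so is $\mathrm{St}(f)$.

*Proof of (2).* If $Z$ is a pointed $(r+1,2)$-category, then $M(Z)$ is $(r-1)$-truncated. The map $S^1\to B$ is an equivalence on $(r-1)$-truncations. So $\mathrm{Map}_*(Y,Z)\to\mathrm{Map}_*(X,Z)$ is an equivalence. This holds for every base point of $Z$, which gives (2).

*Proof of (3).* The retraction $B\to S^1$ induces a retraction $Y\to X$. Let $A$ be the functor of Lemma 5.2, pulled back to $Y$, and let $E=E_{HA}$.

For a space $W\to M(X)$, consider the spectrum $\mathrm{fib}(E(\Phi W)\to E(*))$. It sends colimits in $W$ to limits. When $W$ is a point $\sigma$, it equals $\mathrm{fib}(E(\Delta^2)\to E(\partial\Delta^2))$. By (4) this is $\Omega^2HA(\sigma)$, naturally in $\sigma$. Hence
$$\mathrm{fib}(E(\Phi W)\to E(*))\simeq\Omega^2\lim_W HA .$$
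The pushout defining $Y$ now gives
$$H^q(Y,X;A)\cong H^{q-2}(B,S^1;A).$$

The right side is ordinary cohomology with coefficients in $\mathbb F_3$, on which $u$ acts by $-1$. Its cellular complex is $\mathbb F_3\to\mathbb F_3$, in degrees $r$ and $r+1$. The differential is multiplication by $2-(-1)=0$. Thus $H^{r+2}(Y,X;A)\cong\mathbb F_3$. ∎

Every stratified set is cofibrant. So any map of stratified sets representing $f$ contradicts [HL, Conjecture 1.1] as stated there. The proof of (1) also applies to any other left adjoint whose unit kills the loop $t$.

## 6. Further consequences of Theorem A

### 6.1 Obstruction groups and a Whitehead theorem

For $E\in T_X$ and an $m$-cell $\alpha$ of $X$, put $E_\alpha=\mathrm{fib}(E(D_m)\to E(\partial D_m))$. For finite $n$, call $E$ a *local system* if $E_\alpha$ is concentrated in degree $0$ for every $n$-cell $\alpha$. The coefficients in the obstruction theory of [Lu, HNP3] are of this kind.

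**Corollary 6.1.** *For finite $n$, the local systems on $X\in\mathrm{Cat}_n$ are exactly the objects $E_{\Sigma^nHA}$ with $A\colon\mathrm{Tw}\,X\to\mathrm{Ab}$. The $q$-th Quillen cohomology group with these coefficients is $H^{q+n}$ of the complex (1).*

*Proof.* By Theorem A we may work in $\mathrm{Cat}_\omega$ and write $E=E_F$. By (C3) and (4), $F(\sigma)\simeq\Sigma^mE_\alpha$, where $\alpha$ is the top cell of the $m$-simplex $\sigma$. Every cell arises in this way, by collapsing an oriental onto a globe.

Completeness says that $D_{m+1}\to D_m$ is an epimorphism. So $E(D_m)\to E(D_{m+1})$ is a monomorphism of spectra, hence an equivalence. Since $\partial D_{m+1}=D_m\sqcup_{\partial D_m}D_m$, it follows that $E_{\mathrm{id}_\alpha}\simeq\Omega E_\alpha$.

All cells above dimension $n$ are identities up to equivalence. So the values of $F$ are exactly the spectra $\Sigma^nE_\alpha$ for the $n$-cells $\alpha$. ∎

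Let $h_aZ$ denote the homotopy $(n+a,n)$-category of $Z$. The abstract form of the next criterion is due to [Lu, §3.5] and [HNP1, HNP3]. Theorem A makes it explicit for all finite $n$.

**Corollary 6.2.** *Let $n$ be finite. A functor $f\colon X\to Y$ in $\mathrm{Cat}_n$ is an equivalence if and only if $h_1f$ is an equivalence and each comma category $\mathrm{Tw}\,X\times_{\mathrm{Tw}\,Y}(\mathrm{Tw}\,Y)_{/\tau}$ has the integral homology of a point.*

*Proof.* Necessity is clear. The second condition says that $(\mathrm{Tw}f)_!\mathbb S\to\mathbb S$ is an equivalence. By Theorem A, $E(Y)\simeq E(X)$ for all $E\in T_Y$.

Call $Z$ *$f$-local* if $\mathrm{Map}(Y,Z)\to\mathrm{Map}(X,Z)$ is an equivalence. Every $h_1Z$ is $f$-local by the first condition. Comparing fibers over $\mathrm{Map}(Y,h_1Z)$ then shows that $\Omega^\infty E$ is $f$-local for every $E\in T_{h_1Z}$.

By [HNP3, Theorem 1.2], for $a\ge2$ the map $h_aZ\to h_{a-1}Z$ is a pullback of a zero section $h_1Z\to\Omega^\infty E$ with $E\in T_{h_1Z}$. So every $h_aZ$ is $f$-local, and so is $Z=\lim_ah_aZ$. The Yoneda lemma finishes the proof. ∎

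### 6.2 Symmetric monoidal categories

Lurie's intended application concerns symmetric monoidal $(\infty,n)$-categories. We identify their parametrized spectra as well.

**Lemma 6.3.** *The functor $\mathrm{Tw}$ preserves finite products.*

*Proof.* Clearly $\mathrm{Tw}(*)=*$. By [GHS, Proposition 4.4.1], the map $\mathrm{Sd}(\Delta^p\times\Delta^q)\to P_p\times P_q$ is the localization at the corner deletions. Here a corner of a chain in $[p]\times[q]$ is a vertex that shares one coordinate with its predecessor and the other with its successor. Passing to colimits,
$$\mathrm{Sd}\,N(X\times Y)\to\mathrm{Sd}\,NX\times\mathrm{Sd}\,NY$$
is the localization at the images of the corner deletions.

These images are admissible faces, since a face containing a corner and its two neighbors is degenerate in both factors. So $\mathrm{Tw}(X\times Y)$ is the localization of $\mathrm{Sd}\,NX\times\mathrm{Sd}\,NY$ at the images of all admissible faces. Each such image is a pair of admissible faces. By symmetry, it suffices to show that $(d_k\sigma\to\sigma,\mathrm{id}_\tau)$ occurs as an image, for $\sigma$ a $k$-admissible $p$-simplex and $\tau$ any $q$-simplex.

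If $k<p$, restrict $\sigma\times\tau$ to the chain
$$(0,0),\dots,(p,0),(p,1),\dots,(p,q)$$
and delete $(k,0)$. If $k=p$, restrict to
$$(0,0),\dots,(0,q),(1,q),\dots,(p,q)$$
and delete $(p,q)$. In either case, a face containing the deleted vertex and its neighbors is thin in $X$ and degenerate in $Y$. So the deletion is admissible, and it has the required image. ∎

**Theorem 6.4.** *Let $X$ be a symmetric monoidal $(\infty,n)$-category, with $0\le n\le\omega$. Then $\mathrm{Sp}(\mathrm{CMon}(\mathrm{Cat}_n)_{/X})$ is equivalent to the category of lax symmetric monoidal functors $(\mathrm{Tw}\,X,\otimes)\to(\mathrm{Sp},\oplus)$.*

*Proof.* Let $T\to\mathrm{Cat}_n$ be the tangent bundle, that is, the cartesian fibration classified by $Y\mapsto T_Y$. Commutative monoids and parametrized spectra are both defined by limit conditions. So the category in question is that of commutative monoids in $T$ lying over $X$.

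By Theorem A, $T$ is classified by $Y\mapsto\mathrm{Fun}(\mathrm{Tw}\,Y,\mathrm{Sp})$. Lifts of $X\colon\mathrm{Fin}_*\to\mathrm{Cat}_n$ to $T$ are therefore functors $F$ to $\mathrm{Sp}$ from the cocartesian unstraightening of $\mathrm{Tw}\circ X$ [GHN, §7]. By Lemma 6.3, this unstraightening is the symmetric monoidal category $(\mathrm{Tw}\,X)^\otimes$.

The Segal condition on a lift says that the maps $F(x_1,\dots,x_k)\to\bigoplus_iF(x_i)$ are equivalences. By [HA, Proposition 2.4.1.7], such functors are the lax symmetric monoidal functors to $(\mathrm{Sp},\oplus)$. ∎
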